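# Lifting isomorphisms from a cut: weak König's lemma without induction, and model completeness at every level of collection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiori-Carones, Kołodziejczyk, Wong and Yokoyama proved that two countable models of $\mathrm{WKL}_0^*$ are isomorphic if they have the same first-order part and share a witness to $\neg\mathrm I\Sigma^0_1$. We replace this by a necessary and sufficient condition, which requires neither a common first-order part nor a common witness and also covers a class of uncountable models. We extend their model completeness theorem from $\Sigma^0_1$ to every level $\Sigma^0_n$. For $n\ge2$ we show that the resulting theory is not finitely axiomatizable, which answers a question from their paper.

## 1. Introduction

### Known results

**Theorem** ([FKWY, Theorem 2.1]). *Let $(M,\mathcal X)$ and $(M,\mathcal Y)$ be countable models of $\mathrm{WKL}_0^*$ such that $\mathrm I\Sigma_1(Z)$ fails for some $Z\in\mathcal X\cap\mathcal Y$. Then there is an isomorphism between them fixing any given finite tuple from $M\cup(\mathcal X\cap\mathcal Y)$.*

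This extends first-order automorphism arguments of Kossak [Ko] and Kaye [Ka]. To my knowledge it is still the strongest result of its kind. The recent papers [Pak, Pat] cite it in its original version.

Put $\mathsf T_n=\mathrm{RCA}_0^*+\mathrm B\Sigma^0_n+\neg\mathrm I\Sigma^0_n$. Let $\mathsf C_n$ consist of $\mathsf T_n$ and all $\Pi^1_2$ sentences that are $\Pi^1_1$-conservative over $\mathsf T_n$. It is shown in [FKWY] that $\mathsf C_1$ is $\mathrm{WKL}_0^*+\neg\mathrm I\Sigma^0_1$, and that this theory is model complete when arithmetical formulas count as quantifier-free. For $n\geq2$, they prove that $\mathsf C_n$ is computably axiomatizable and leave finite axiomatizability open (after Corollary 4.13).

### New results

Write $\#A(x)=|A\cap[0,x)|$. An unbounded set $A$ in a model $(M,\mathcal X)$ of $\mathrm{RCA}_0^*$ has an increasing enumeration $(a_i)_{i\in I_A}$, where $I_A=\{\#A(x):x\in M\}$ is a cut. Call $A$ a **ladder** if $I_A$ is proper and closed under $x\mapsto 2^x$. Ladders exist whenever $\mathrm I\Sigma^0_1$ fails. The **residue structure** of a ladder is
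$$\mathcal R_A=(I_A,\mathrm{Cod}(M/I_A)),$$
where $\mathrm{Cod}(M/I)$ is the family of traces on $I$ of $M$-finite sets.

For each finite tuple $\bar p$ of numbers and sets, Section 3 defines a set $\mathrm{tp}(A,\bar p)\in\mathrm{Cod}(M/I_A)$. It records which sentences hold in the initial segments $[0,a_i]$. Neither this set nor $\mathcal R_A$ depends on $\mathcal X$.

**Theorem A.**

1. *For every formula $\varphi$ of second-order arithmetic one can compute a formula $\varphi^*$ such that, for every $(M,\mathcal X)\models\mathrm{WKL}_0^*$, every ladder $A\in\mathcal X$ and every $\bar p$,*
$$(M,\mathcal X)\models\varphi(A,\bar p)\iff\mathcal R_A\models\varphi^*(\mathrm{tp}(A,\bar p)).$$
2. *Let $(M,\mathcal X)$ and $(N,\mathcal Y)$ be models of $\mathrm{WKL}_0^*$ with ladders $A,B$ and tuples $\bar p,\bar q$ of matching sorts. Suppose they are countable, or just countably generated over $I_A$ and $I_B$ respectively. Then an isomorphism $f:\mathcal R_A\to\mathcal R_B$ extends to an isomorphism*
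$$(M,\mathcal X,A,\bar p)\to(N,\mathcal Y,B,\bar q)$$
*if and only if $f[\mathrm{tp}(A,\bar p)]=\mathrm{tp}(B,\bar q)$.*

Here "extends" refers to the action on $I_A$. A model is *countably generated over $I$* if all its numbers and sets are definable from elements of $I$ and a fixed countable family of its sets (compare [Sch]).

Thus $(\mathcal R_A,\mathrm{tp}(A,\bar p))$ is a complete isomorphism invariant of $(M,\mathcal X,A,\bar p)$. The theorem of [FKWY] is the countable case with $M=N$, $A=B$, $\bar p=\bar q$ and $f=\mathrm{id}$. For another special case, take countable models with $I_A=I_B=\omega$. Then $(M,\mathcal X,A)\cong(N,\mathcal Y,B)$ exactly when $(M,A)$ and $(N,B)$ have the same standard system and the same $\Sigma_1$ theory.

Even over a fixed $M$, the common witness can be replaced by a condition on growth. Call ladders $A,B$ **commensurable** if $I_A=I_B=I$ and some nondecreasing $\gamma:I\to I$ with graph in $\mathrm{Cod}(M/I)$ satisfies $\#A\le\gamma\circ\#B$ and $\#B\le\gamma\circ\#A$. Domination of functions means pointwise domination.

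**Corollary B.** *Let $(M,\mathcal X)$ and $(M,\mathcal Y)$ be countable models of $\mathrm{WKL}_0^*$. They are isomorphic over any finite tuple from $M\cup(\mathcal X\cap\mathcal Y)$ in each of the following cases.*

1. *They contain commensurable ladders.*
2. *$\mathcal X$ contains a ladder of order type $\omega$, and every function in either model is dominated by a function in the other.*

Case 1 can hold even when $(M,\mathcal X\cap\mathcal Y)\models\mathrm I\Sigma^0_1$ (Proposition 4.1).

**Theorem C.** *For every $n\ge1$, every formula is equivalent over $\mathsf C_n$ to a $\Sigma^1_1$ formula and to a $\Pi^1_1$ formula. Hence, if $(M,\mathcal X)\subseteq(M,\mathcal Y)$ are models of $\mathsf C_n$, the inclusion is elementary. When arithmetical formulas count as quantifier-free, $\mathsf C_n$ is the model companion of $\mathsf T_n$.*

For $n\ge2$, $\mathsf C_n$ contains $\mathrm{WKL}_0$ by Hájek's conservation theorem [H]. So the collapse of the analytic hierarchy to $\Delta^1_1$ is consistent with $\mathrm{WKL}_0+\mathrm I\Sigma^0_m$ for each $m$.

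The last theorem shows that the other main features of $\mathsf C_1$ do not extend.

**Theorem D.** *Let $n\ge2$.*

1. *In every model of $\mathsf C_n$, some $\Sigma^1_1$-definable set of numbers is not arithmetically definable, even with parameters.*
2. *Some countable model of $\mathrm B\Sigma_n+\neg\mathrm I\Sigma_n$ has $2^{\aleph_0}$ pairwise nonisomorphic countable expansions to $\mathsf C_n$.*
3. *$\mathsf C_n$ is not finitely axiomatizable.*

**Sources of ideas.** Coding truth on a cut and realizing the code by a path through a tree come from [FKWY], who trace the coding to Smoryński, Kotlarski and Vencovská. Our change is to make the whole back-and-forth condition expressible inside the cut. The form of Theorem A is modelled on the Ax–Kochen–Ershov principle and on Kossak and Kotlarski's work on extending automorphisms of cuts in recursively saturated models of PA [KK]. Lemma 6.1 adapts the classical method of forcing the jump, with Shore blocking.

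## 2. Conventions and quoted facts

We write $\mathrm{Ack}(d)=\{i:\mathrm{bit}(d,i)=1\}$. The string of the first $\ell$ bits of $X$ is $X{\restriction}\ell$. Pairing is Cantor's, so $x,y\le\langle x,y\rangle$. Elementary recursive functions are total in $\mathrm I\Delta_0+\exp$ and absolute for cuts closed under exponentiation.

The classes $\Sigma_n(X)$ allow number parameters. We write $\mathrm{Rec}(X)$ for the family of $\Delta_1(X)$ sets, and $X^{(j)}$ for the universal $\Sigma_j(X)$ set, with $X^{(0)}=X$ and $X'=X^{(1)}$.

Call $X\subseteq M$ **$n$-good** if $(M,X)\models\mathrm I\Delta_0(X)+\exp+\mathrm B\Sigma_n(X)$. A tuple is $n$-good if its join is, with numbers treated as singletons.

**(F1)** [SS] Every countable model of $\mathrm{RCA}_0^*$ extends to a countable model of $\mathrm{WKL}_0^*$ with the same first-order part. If $I$ is a proper cut of $M\models\mathrm I\Delta_0+\exp$ closed under exponentiation, then $(I,\mathrm{Cod}(M/I))\models\mathrm{WKL}_0^*$.

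**(F2)** [CM] In a model of $\mathrm{RCA}_0^*$, if $I$ is a proper cut, $t\subseteq I$, and both $t$ and $I\setminus t$ are $\Sigma^0_1$, then $t\in\mathrm{Cod}(M/I)$.

**(F3)** ([KY, Lemma 9]; [FKWY, proof of Theorem 2.1 and Lemma 5.4(a)]) Let $(M,\mathcal X)\models\mathrm{RCA}_0^*$, and suppose $\mathrm I\Sigma_1(Z)$ fails for some $Z\in\mathcal X$. Then $\mathrm{Rec}(Z)$ contains a ladder. Moreover, for every unbounded $S\in\mathcal X$ there is an unbounded $B\in\mathrm{Rec}(Z)$ such that $|S\cap[b,b']|\ge2$ whenever $b<b'$ are in $B$.

**(F4)** (The standard formalization of Post's theorem.) Let $X$ be $n$-good. Then $(M,\mathrm{Rec}(X))\models\mathrm{RCA}_0^*+\mathrm B\Sigma^0_n$, and its $\Sigma^0_k$ sets are the $\Sigma_k(X)$ sets. For $j<n$, the set $X^{(j)}$ is $(n-j)$-good and $\Sigma_k(X^{(j)})=\Sigma_{j+k}(X)$. Here $k\ge1$. Conversely, if $X$ and $X^{(n-1)}$ belong to a model of $\mathrm{RCA}_0^*$, then $X$ is $n$-good.

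**(F5)** (Jump inversion.) Let $M$ be countable and $j<n$. If $Z$ is $n$-good and $(Z^{(j)},G)$ is $(n-j)$-good, then there is an $n$-good $Y$ with $Z\in\mathrm{Rec}(Y)$ and $G\in\Delta_{j+1}(Y)$.

In (F5), the case $j=0$ is trivial and $j=1$ is Belanger's theorem ([B]; [FKWY, Theorem 1.1]). For $j>1$, apply that theorem over $Z^{(j-1)}$ to get an $(n-j+1)$-good $G_1$ with $Z^{(j-1)}\in\mathrm{Rec}(G_1)$ and $G\in\Delta_2(G_1)$. Then apply the case $j-1$ to $G_1$.

## 3. Proof of Theorem A

### Types

Let $A$ be a ladder in $(M,\mathcal X)\models\mathrm{RCA}_0^*$, let $I=I_A$, and let $\bar P=(P_1,\dots,P_k)$ be a tuple from $\mathcal X$. For $j\in I$, let $M_j(A,\bar P)$ be the $M$-finite relational structure on $[0,a_j]$ given by the order, the graphs of addition and multiplication, and the unary predicates $A,P_1,\dots,P_k$.

Fix a usual Gödel numbering of the monadic second-order sentences of this vocabulary. Read any number that does not code such a sentence as a false sentence. Satisfaction in finite structures is elementary recursive. In $\mathrm I\Delta_0+\exp$ it obeys Tarski's clauses and the usual relativization and substitution lemmas, so these apply to nonstandard sentences too. Define
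$$\mathrm{tp}(A,\bar P)=\{\langle j,\sigma\rangle\in I: M_j(A,\bar P)\models\sigma\}.$$
If the tuple contains numbers, replace them by their singletons. Both this set and its complement in $I$ are $\Sigma^0_1$. By (F2), it belongs to $\mathrm{Cod}(M/I)$.

If $\langle j,\sigma\rangle<\#A(\ell)$, then $a_j<\ell$. Hence there is an elementary recursive operation $\mathrm{tp}_m$ on strings, uniform in $m$, such that
$$\mathrm{tp}(A,\bar P){\restriction}m=\mathrm{tp}_m(A{\restriction}\ell,\bar P{\restriction}\ell)\qquad\text{whenever }m\le\#A(\ell).\tag{1}$$

For $j\le m$, the universe of $M_j$ is defined in $M_m$ by "at most $j$ elements of $A$ lie strictly below $x$". Let $\sigma^{[j]}$ be the relativization of $\sigma$ to this formula. For a binary string $u$ of length $m$, put
$$E_k(u)=\Big\langle m,\ \ \exists P_{k+1}\bigwedge_{\langle j,\sigma\rangle<m}\pm\,\sigma^{[j]}\Big\rangle .$$
Here $\sigma$ is read in the vocabulary that includes $P_{k+1}$, and $\sigma^{[j]}$ is negated exactly when $u(\langle j,\sigma\rangle)=0$.

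The function $E_k$ is elementary recursive. So $I$ is closed under it and computes it correctly. By construction, for $m=|u|\in I$,
$$E_k(u)\in\mathrm{tp}(A,\bar P)\iff u=\mathrm{tp}(A,\bar P,F){\restriction}m\ \text{ for some $M$-finite set }F.\tag{2}$$

Let $\mathrm{Ext}_k(t,t')$ be the formula $\forall m\,\big(E_k(t'{\restriction}m)\in t\big)$.

**Lemma 3.1.** *Suppose $(M,\mathcal X)\models\mathrm{WKL}_0^*$ and $t'\in\mathrm{Cod}(M/I)$. Then $t'=\mathrm{tp}(A,\bar P,Q)$ for some $Q\in\mathcal X$ if and only if $\mathcal R_A\models\mathrm{Ext}_k(\mathrm{tp}(A,\bar P),t')$.*

*Proof.* For the forward direction, apply (2) with $F=Q\cap[0,a_m]$.

Conversely, write $t'=\mathrm{Ack}(d)\cap I$. Let $T$ consist of the strings $\tau$ such that
$$\mathrm{tp}_m(A{\restriction}\ell,\bar P{\restriction}\ell,\tau)=\mathrm{Ack}(d){\restriction}m,\qquad\text{where }\ell=|\tau|,\ m=\#A(\ell).\tag{3}$$
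Then $T\in\mathrm{Rec}(A\oplus\bar P)$, and $T$ is a tree by (1).

Given $\ell\in M$, we have $m=\#A(\ell)\in I$. The hypothesis and (2) give an $M$-finite $F$ with $F{\restriction}\ell\in T$. So $T$ is infinite and has a path $Q\in\mathcal X$. Since $\#A(\ell)$ takes every value in $I$, (1) gives $\mathrm{tp}(A,\bar P,Q)=t'$. ∎

### Proof of A(1)

We may assume that all atomic formulas have one of the forms $x=0$, $x=1$, $x=y$, $x<y$, $x+y=z$, $xy=z$, $x\in X$. For each of these, and also for "$P$ is a singleton", there is a standard sentence $\sigma$ such that the statement holds exactly when $M_j(A,\bar p)\models\sigma$ for all sufficiently large $j\in I$. We translate the statement as
$$\exists j_0\,\forall j\ge j_0\ \langle j,\sigma\rangle\in t.$$

Let the translation commute with connectives. If $\bar p$ has length $k$, put
$$(\exists P_{k+1}\,\psi)^*(t)\ :=\ \exists t'\,\big(\mathrm{Ext}_k(t,t')\wedge\psi^*(t')\big).$$
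Translate number quantifiers in the same way, adding the conjunct about $t'$ which says that $P_{k+1}$ is a singleton. Correctness follows by induction on formulas, using Lemma 3.1 for the quantifiers. ∎

### Proof of A(2)

Necessity holds because $\mathrm{tp}(A,\bar p)$ is uniformly definable from $A$ and $\bar p$.

For sufficiency, write $\bar r\sim\bar s$ if $f[\mathrm{tp}(A,\bar r)]=\mathrm{tp}(B,\bar s)$. This relation has two properties.

*(i) If $\bar r\sim\bar s$ and $P\in\mathcal X$, then $(\bar r,P)\sim(\bar s,Q)$ for some $Q\in\mathcal Y$, and symmetrically.*

Let $k$ be the length of $\bar r$ and let $t'=\mathrm{tp}(A,\bar r,P)$. Then $\mathcal R_A\models\mathrm{Ext}_k(\mathrm{tp}(A,\bar r),t')$. Since $f$ is an isomorphism, $\mathcal R_B\models\mathrm{Ext}_k(\mathrm{tp}(B,\bar s),f[t'])$. Lemma 3.1 in $(N,\mathcal Y)$ supplies $Q$.

*(ii) If $\bar r\sim\bar s$ and $i\in I_A$, then $(\bar r,i)\sim(\bar s,f(i))$.*

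Let $\sigma_i$ result from $\sigma$ by replacing the last predicate with the formula "$x$ has exactly $i$ predecessors". Then
$$\langle j,\sigma\rangle\in\mathrm{tp}(A,\bar r,i)\iff\langle j,\sigma_i\rangle\in\mathrm{tp}(A,\bar r),$$
and likewise in $N$. The operation $(\sigma,i)\mapsto\sigma_i$ is elementary recursive, so it commutes with $f$. This proves (ii).

Starting from $\bar p\sim\bar q$, use (i) back and forth to choose $P_1,P_2,\dots\in\mathcal X$ and $Q_1,Q_2,\dots\in\mathcal Y$. Arrange that these sequences include the two countable generating families and that $(\bar p,P_1,\dots,P_k)\sim(\bar q,Q_1,\dots,Q_k)$ for all $k$. By (ii) and A(1), the correspondence
$$A\mapsto B,\qquad\bar p\mapsto\bar q,\qquad P_k\mapsto Q_k,\qquad i\mapsto f(i)\quad(i\in I_A)$$
preserves all formulas. It therefore extends to an isomorphism between the definable closures of its domain and range. These are the whole structures. ∎

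Part (1) also gives a forcing-free proof of the following consequence of [FKWY, Theorem 3.13].

**Corollary 3.2.** *For every formula $\chi(\bar v)$ there is an arithmetical formula $\chi^\circ(\bar v,D)$ such that $\mathrm{WKL}_0^*$ proves $\neg\mathrm I\Sigma_1(D)\to(\chi(\bar v)\leftrightarrow\chi^\circ(\bar v,D))$.*

*Proof.* Let $\chi^\circ$ say that some $\Delta_1(D)$ index defines a ladder $A$ with $\mathcal R_A\models\chi^*(\mathrm{tp}(A,\bar v))$. This is arithmetical, because the set quantifiers of $\mathcal R_A$ become quantifiers over codes. Apply (F3) and A(1). ∎

## 4. The weaker hypotheses

**Proof of Corollary B.** (1) Let $A\in\mathcal X$ and $B\in\mathcal Y$ be commensurable via $\gamma$, with order type $I$. Extend $\gamma$ to an $M$-finite function. Let $\bar p$ be the given tuple, and write $\mathrm{tp}(A,\bar p)=\mathrm{Ack}(d)\cap I$.

Consider the strings $\alpha$ such that for all $\ell\le|\alpha|$, with $m=\#\alpha(\ell)$,
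$$m\le\gamma(\#B(\ell)),\qquad\#B(\ell)\le\gamma(m),\qquad\mathrm{tp}_m(\alpha{\restriction}\ell,\bar p{\restriction}\ell)=\mathrm{Ack}(d){\restriction}m.$$
They form a tree in $\mathcal Y$. It contains every $A{\restriction}\ell$, so it has a path $A_1\in\mathcal Y$.

The first inequality keeps the values of $\#A_1$ inside $I$, and the second makes them cofinal in $I$. Hence $A_1$ is a ladder of order type $I$, and $\mathrm{tp}(A_1,\bar p)=\mathrm{tp}(A,\bar p)$. Apply A(2) with $f=\mathrm{id}$.

(2) Let $A\in\mathcal X$ be a ladder of order type $\omega$. Choose increasing functions $g\in\mathcal Y$ and $g_1\in\mathcal X$ with
$$\min(A\setminus[0,x])\le g(x)\le g_1(x).$$
Then $a_i\le g^i(a_0)\le g_1^i(a_0)$ for $i\in\omega$.

The $g$-orbit $B$ of $a_0$ belongs to $\mathcal Y$, since membership requires only a bounded search. The standard iterates are already cofinal, so $B$ has order type $\omega$. The function $\gamma(i)=\#A(g_1^i(a_0))$ on $\omega$ is coded, by (F2). We have $\gamma(i)\ge i$ and $\#B\le\#A\le\gamma\circ\#B$, so (1) applies. ∎

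The next two propositions show that the new hypotheses are strictly weaker than the old ones.

**Proposition 4.1.** *There are countable models $(M,\mathcal X)$ and $(M,\mathcal Y)$ of $\mathrm{WKL}_0^*$ with commensurable ladders such that $(M,\mathcal X\cap\mathcal Y)\models\mathrm{RCA}_0$.*

*Proof.* By Ramsey's theorem and compactness, there are a countable model $K$ of true arithmetic, a nonstandard power of two $\nu\in K$, and a coded sequence $(c_k)_{k\le\nu^2}$ with the following properties:

- $c_{k+1}>2^{c_k}$;
- increasing tuples of the same standard length with indices above $k$ satisfy the same formulas with parameters at most $c_k$.

Let $M$ be the cut generated by $\{c_{i\nu}:i\in\omega\}$, and let $\mathcal X=\mathrm{Cod}(K/M)$. By (F1), $(M,\mathcal X)\models\mathrm{WKL}_0^*$. For $x\in M$, let $\lambda(x)\in\mathbb R$ be the standard part of $k/\nu$, where $k$ is least with $x\le c_k$.

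*Claim.* For every finite $F\subseteq M$ and every $\varepsilon=2^{-r}$ with $r\in\omega$, some automorphism $g$ of $M$ fixes $F$ pointwise, moves all sufficiently large elements, and changes $\lambda$ by at most $2\varepsilon$.

To prove this, put $a_i=c_{i\varepsilon\nu}$ and $A=\{a_i:i\in\omega\}$. Choose $i_0$ with $F\subseteq[0,a_{i_0}]$, and put $B=A\setminus\{a_{i_0+1}\}$. Regard $F$ as a tuple of numbers. Indiscernibility gives $\mathrm{tp}(A,F)=\mathrm{tp}(B,F)$. By A(2), some automorphism $g$ fixes $F$ and $a_0,\dots,a_{i_0}$, and sends $a_i$ to $a_{i+1}$ for $i>i_0$. Since $g$ preserves order, it is as claimed.

Enumerate $M$ as $(x_r)_{r\in\omega}$. Enumerate as $(C_r,D_r)_{r\in\omega}$ all pairs of ladders of order type $\omega$ in $\mathcal X$. Start with $h_0=\mathrm{id}$ and $F_0=\emptyset$.

If $h_r[C_r]\ne D_r$, put $h_{r+1}=h_r$. Otherwise put $h_{r+1}=g\circ h_r$, where $g$ is given by the claim for $F_r$ and $\varepsilon=2^{-r-3}$. An automorphism preserving $D_r$ must fix it pointwise, so in both cases $h_{r+1}[C_r]\ne D_r$. Obtain $F_{r+1}$ by adding to $F_r$ the elements $x_r$ and $h_{r+1}(x_r)$, and one element of $h_{r+1}[C_r]\mathbin\triangle D_r$.

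Both $h_r$ and $h_r^{-1}$ are eventually constant at each point. The limit $h$ is an automorphism with $h[C_r]\ne D_r$ for all $r$, and it changes $\lambda$ by at most $1/2$.

Put $\mathcal Y=\{h[X]:X\in\mathcal X\}$. The counting functions of $\{c_{i\nu}:i\in\omega\}$ and of its image differ by at most $1$, so these ladders are commensurable. By construction, $\mathcal X\cap\mathcal Y$ contains no unbounded set of order type $\omega$. By the second part of (F3), it satisfies $\mathrm I\Sigma^0_1$. ∎

**Proposition 4.2.** *There are arbitrarily large models of $\mathrm{WKL}_0^*$ that are countably generated over the order type of a ladder.*

*Proof.* Take a countable $(M,\mathcal X)\models\mathrm{WKL}_0^*$ with a ladder $A$ of order type $I$. Take an elementary extension, denoted by stars, in which $I^*$ is as large as desired.

Let $N$ consist of all $F^*(i)$, where $i\in I^*$ and $F:I\to M$ is $\Sigma^0_1$-definable. Let $\mathcal Y$ consist of the sets $\{x\in N:\langle i,x\rangle\in X^*\}$, where $i\in I^*$ and $X\in\mathcal X$.

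Then $N$ includes $M$, $I^*$ and $A^*$, and is closed under the extensions of all total functions in $\mathcal X$. Hence $(N,X^*\cap N)$ is a cofinal $\Delta_0$-elementary, and so $\Sigma_1$-elementary, substructure of $(M^*,X^*)$ for each $X\in\mathcal X$. Thus $(N,\mathcal Y)$ satisfies $\mathrm I\Delta^0_0+\exp$, has the ladder $A^*$, and is countably generated over $I^*$.

It remains to check $\Sigma^0_1$-separation, which yields $\Delta^0_1$-comprehension and WKL. Two disjoint $\Sigma^0_1$ sets can be written as $\exists y\,\delta_e(i,x,y)$ for $e=0,1$. Here $\delta_e$ is bounded, $i\in I^*$, and all other parameters come from $(M,\mathcal X)$. In $(M,\mathcal X)$, let $X$ separate the two disjoint sets
$$\{\langle j,x\rangle:\exists y\,(\delta_e(j,x,y)\wedge\forall z\le y\,\neg\delta_{1-e}(j,x,z))\},\qquad e=0,1.$$
The $i$-th section of $X^*$, restricted to $N$, separates the original sets. ∎

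## 5. Model completeness at every level

Fix $n\ge1$. The first step is that the possibility of adding a witness while preserving collection is an arithmetical property. Lemma 5.1 is closely related to the argument for [FKWY, Theorem 4.10].

**Lemma 5.1.** *For every arithmetical $\varphi(\bar v,Y)$ there is an arithmetical $\varphi^\Diamond(\bar v,Z)$ with the following property. Suppose $M$ is countable, $(\bar p,Z)$ is $n$-good, and $\mathrm I\Sigma_n(Z)$ fails. Let $(M,\mathcal W)\models\mathrm{WKL}_0^*$ contain $(\bar p\oplus Z)^{(n-1)}$. Then the following are equivalent:*

- *(a) $\varphi^\Diamond(\bar p,Z)$;*
- *(b) some $Y\in\mathcal W$ satisfies $\varphi(\bar p,Y)$ and has $(\bar p\oplus Z\oplus Y)^{(n-1)}\in\mathcal W$;*
- *(c) some $Y\subseteq M$ satisfies $\varphi(\bar p,Y)$ and makes $(\bar p,Z,Y)$ $n$-good.*

Such a $\mathcal W$ always exists, by (F4) and (F1).

*Proof.* Let $\chi(\bar v,Z)$ say that there is $Y$ such that $\varphi(\bar v,Y)$ holds and $(\bar v\oplus Z\oplus Y)^{(n-1)}$ exists. Obtain $\varphi^\Diamond$ from the formula $\chi^\circ(\bar v,Z,D)$ of Corollary 3.2 by substituting the definition of $Z^{(n-1)}$ for $D$.

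Since $\mathrm I\Sigma_1(Z^{(n-1)})$ fails, (a) and (b) are equivalent for every $\mathcal W$ as in the statement. By (F4), (b) implies (c).

Given (c), use (F4) and (F1) to choose a model $(M,\mathcal W_1)\models\mathrm{WKL}_0^*$ containing $(\bar p\oplus Z\oplus Y)^{(n-1)}$. Then (b) holds for $\mathcal W_1$, and so (a) holds. ∎

For each arithmetical $\varphi$, let $\mathrm{Ax}_\varphi$ be the sentence
$$\forall\bar v\,\Big[\exists Y\,\varphi(\bar v,Y)\ \vee\ \exists Z\,\big(\neg\mathrm I\Sigma_n(Z)\wedge\neg\varphi^\Diamond(\bar v,Z)\big)\Big].$$
It is $\Pi^1_2$, and it says that either a witness exists or some set prevents one from being added.

**Proposition 5.2.** *$\mathsf C_n$ is axiomatized by $\mathsf T_n$ and the sentences $\mathrm{Ax}_\varphi$.*

*Proof.* By (c)⇒(a) and the completeness theorem,
$$\mathsf T_n\vdash\ \varphi(\bar v,Y)\wedge\neg\mathrm I\Sigma_n(Z)\to\varphi^\Diamond(\bar v,Z).\tag{4}$$

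Suppose $\psi=\forall X\exists Y\varphi(X,Y)$ is $\Pi^1_1$-conservative over $\mathsf T_n$. By (4), $\mathsf T_n+\psi$ proves
$$\forall X\,\forall Z\,\big(\neg\mathrm I\Sigma_n(Z)\to\varphi^\Diamond(X,Z)\big).$$
This sentence is $\Pi^1_1$, so $\mathsf T_n$ proves it. Hence $\mathsf T_n+\mathrm{Ax}_\varphi\vdash\psi$.

It remains to show that the sentences $\mathrm{Ax}_\varphi$ are jointly $\Pi^1_1$-conservative. Let $M$ be countable and let $Z_0$ be $n$-good with $\neg\mathrm I\Sigma_n(Z_0)$. We build a sequence of $n$-good sets $Z_k$.

A *task* at stage $k$ is a pair $(\varphi,\bar p)$ with $\bar p$ from $M\cup\mathrm{Rec}(Z_k)$. To *treat* it means the following. If $\varphi^\Diamond(\bar p,Z_k)$ holds, put $Z_{k+1}=Z_k\oplus Y$ with $Y$ as in (c). Otherwise put $Z_{k+1}=Z_k$.

The union $\bigcup_k\mathrm{Rec}(Z_k)$ gives a model of $\mathsf T_n$. For each treated task it satisfies the corresponding instance of $\mathrm{Ax}_\varphi$, with witness $Y$ in the first case and $Z_k$ in the second. By countability we can treat every task that arises.

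Given a countable model of $\mathsf T_n+\exists X\alpha(X)$ with $\alpha$ arithmetical, let $Z_0$ be the join of a witness to $\alpha$ and a witness to $\neg\mathrm I\Sigma^0_n$. The construction gives a model of $\mathsf T_n+\exists X\alpha(X)$ and all the $\mathrm{Ax}_\varphi$. This proves conservativity. ∎

**Proof of Theorem C.** By (4) and $\mathrm{Ax}_\varphi$, the theory $\mathsf C_n$ proves
$$\exists Y\,\varphi(\bar v,Y)\ \leftrightarrow\ \forall Z\,\big(\neg\mathrm I\Sigma_n(Z)\to\varphi^\Diamond(\bar v,Z)\big).$$
So the formulas equivalent over $\mathsf C_n$ to $\Sigma^1_1$ formulas are closed under negation. They are also closed under conjunction and under existential quantifiers of both sorts. Hence they include all formulas, which is model completeness.

By the proof of Proposition 5.2, $\mathsf C_n$ and $\mathsf T_n$ have the same $\Pi^1_1$ consequences. So $\mathsf C_n$ is the model companion of $\mathsf T_n$. ∎

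## 6. Proof of Theorem D

### Incompatible extensions

Fix $n\ge2$. Let $Z_0\subseteq M$ be $n$-good with $\neg\mathrm I\Sigma_n(Z_0)$. Choose a ladder $A=\{a_i:i\in I\}$ in $\mathrm{Rec}(Z_0^{(n-1)})$. For $e\in\{0,1\}$, let $\theta_e(s,Y)$ say:

> There is an unbounded $\Delta_{n-1}(Y)$ set $G$ such that $G\cap[a_i,a_{i+1})=\emptyset$ for every $i\in I$ with $\mathrm{bit}(s,i)=e$.

This is an arithmetical formula whose parameters are $Z_0$ and an index for $A$.

**Lemma 6.1.** *Let $M$ be countable.*

1. *If $(Z_0,Y_0,Y_1)$ is $n$-good, then $\theta_0(s,Y_0)$ and $\theta_1(s,Y_1)$ do not both hold.*
2. *If $Z$ is $n$-good and $Z_0\in\mathrm{Rec}(Z)$, then there are $s,Y_0,Y_1$ such that, for each $e$, the set $Y_e$ is $n$-good, $Z\in\mathrm{Rec}(Y_e)$, and $\theta_e(s,Y_e)$ holds.*

*Proof.* (1) Suppose $G_0,G_1$ are witnesses, and put $V=Z_0\oplus Y_0\oplus Y_1$. Both witnesses belong to $\mathrm{Rec}(V^{(n-2)})$. This model satisfies $\mathrm B\Sigma^0_2$, and hence $\mathrm{RCA}_0$. It contains the nondecreasing function
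$$g(x)=\max_{e<2}\,\min\{y\in G_e:y\ge x\},$$
and $g(a_i)\ge a_{i+1}$ for every $i\in I$.

Choose $b>I$. By primitive recursion, the sequence $(g^j(a_0))_{j\le b}$ is $M$-finite. For each $i\in I$, bounded induction along the $M$-finite sequence $(a_j)_{j\le i}$ gives $a_i\le g^i(a_0)$. So $A$ is bounded, a contradiction.

(2) Put $D=Z^{(n-2)}$, which is 2-good. The model $\mathcal V=\mathrm{Rec}(D')$ satisfies $\mathrm{RCA}_0^*$ and contains $A$. By the normal form theorem there is a $\Sigma_1(D)$ relation $W(x,\tau)$, preserved under extension of the string $\tau$, such that for all $G\in\mathcal V$,
$$x\in(D\oplus G)'\iff\exists\ell\ W(x,G{\restriction}\ell).$$
Say that $\tau$ *decides* $x$ if either $W(x,\tau)$ holds, or $W(x,\tau')$ fails for all $\tau'\supseteq\tau$. This relation belongs to $\mathcal V$.

Every string $\rho$ has an extension $\tau\supseteq\rho^\frown1$ that decides all $x<|\rho|$. Indeed, by $\mathrm I\Sigma_1(D)$ there is a largest $r\le|\rho|$ such that some $\tau\supseteq\rho^\frown1$ satisfies $W(x,\tau)$ for at least $r$ numbers $x<|\rho|$. Any such $\tau$ works. Let $F(\rho)$ be the least deciding extension of $\rho^\frown1$, padded with zeros until its length lies in $A$. Then $F\in\mathcal V$.

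Define pairs of strings $(\rho_0^k,\rho_1^k)$ of a common length $\ell_k\in A$. Start with two strings of $a_0$ zeros. At step $k$, let $e=k\bmod2$, replace $\rho_e^k$ by $F(\rho_e^k)$, and pad the other string with zeros to the same length.

The numbers $k$ for which an $M$-finite run of $k$ steps exists form a cut, possibly all of $M$. The lengths $\ell_k$ increase strictly. They are also unbounded. Otherwise the codes of all runs would be bounded, and this cut would be proper and $\Delta^0_1$ in $\mathcal V$, which is impossible.

Hence $G_e=\bigcup_k\rho_e^k$ belongs to $\mathcal V$. It is unbounded, and each $x$ is decided by one of its initial segments. Thus $(D\oplus G_e)'\in\mathcal V$, and $(D,G_e)$ is 2-good by (F4).

Each interval $[a_i,a_{i+1})$ lies inside some $[\ell_k,\ell_{k+1})$, so it is missed by $G_0$ or by $G_1$. By (F2), choose $s$ such that for $i\in I$, we have $\mathrm{bit}(s,i)=0$ exactly when $G_0$ misses $[a_i,a_{i+1})$. Finally, apply (F5) with $j=n-2$ to each $G_e$ separately to obtain $Y_e$. ∎

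For a model $(M,\mathcal X)\models\mathsf T_n$ containing $Z_0$, put
$$U(\mathcal X)=\{s\in M:\exists Y\in\mathcal X\ \theta_0(s,Y)\}.$$

**Proof of D(1).** We show that $U(\mathcal X)$ is not arithmetically definable if $(M,\mathcal X)\models\mathsf C_n$. Suppose $\delta(s)$ is an arithmetical definition. Passing to an elementary substructure containing the parameters, we may assume that the model is countable. Let
$$\varphi(\bar p,Y):=\exists s\,\big[(\neg\delta(s)\wedge\theta_0(s,Y))\vee(\delta(s)\wedge\theta_1(s,Y))\big],$$
where $\bar p$ lists all the parameters, including $Z_0$.

No $Y\in\mathcal X$ satisfies $\varphi$. The first disjunct is excluded by the choice of $\delta$, and the second by Lemma 6.1(1).

Now take any $Z\in\mathcal X$ with $\neg\mathrm I\Sigma_n(Z)$, and apply Lemma 6.1(2) to $\bar p\oplus Z$. Whatever the truth value of $\delta(s)$, one of $Y_0,Y_1$ satisfies $\varphi$. By Lemma 5.1, $\varphi^\Diamond(\bar p,Z)$ holds. So both alternatives of $\mathrm{Ax}_\varphi$ fail, a contradiction. ∎

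### An arithmetically presented model

We use the standard cut construction of Paris and Kirby [PK]. By the arithmetized completeness theorem, there is a nonstandard model $K=\{\kappa_m:m\in\omega\}$ of PA whose operations are arithmetical on the indices $m$.

In $K$, let $H(x)$ be the least $y\ge2^x$ such that every true sentence $\exists w\,\pi(w)$, with $\pi\in\Pi_{n-2}$ and with code at most $x$, has a witness at most $y$. Take $a_0$ nonstandard, put $a_{i+1}=H(a_i)$, and let $M$ be the cut generated by $A=\{a_i:i\in\omega\}$.

This cut is closed under exponentiation. It is proper, because $H$ can be iterated a nonstandard number of times in $K$. By (F1), $\mathcal W=\mathrm{Cod}(K/M)$ gives a model $(M,\mathcal W)$ of $\mathrm{WKL}_0^*$.

By the Tarski–Vaught test, $M$ is $\Sigma_{n-1}$-elementary in $K$. So the set $\emptyset^{(n-1)}$ of $M$ belongs to $\mathcal W$, and $\emptyset$ is $n$-good. The function $H{\restriction}M$ and its orbit $A$ belong to $\mathrm{Rec}(\emptyset^{(n-1)})$. Hence $\omega$ is $\Sigma_n$-definable in $M$, and $\mathrm I\Sigma_n$ fails.

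For D(2) and D(3), use this $M$ and this $A$, with $Z_0=\emptyset$. Whether $s\in U(\mathcal X)$ now depends only on $\mathrm{Ack}(s)\cap\omega$.

**Proof of D(2).** Build $n$-good sets $Z_\tau$ for $\tau\in2^{<\omega}$, starting with $\emptyset$. Given $Z_\tau$, first treat one task as in Proposition 5.2. Then apply Lemma 6.1(2) to the result, and call its outputs $s_\tau,Z_{\tau0},Z_{\tau1}$.

Dovetail so that along each branch every task is treated. Then for each $\beta\in2^\omega$, the family $\mathcal X_\beta=\bigcup_k\mathrm{Rec}(Z_{\beta\restriction k})$ gives a countable model of $\mathsf C_n$.

If $\beta$ extends $\tau0$, then $s_\tau\in U(\mathcal X_\beta)$. If $\beta$ extends $\tau1$, then $s_\tau\notin U(\mathcal X_\beta)$, by Lemma 6.1(1). So the families
$$\{\mathrm{Ack}(s)\cap\omega:s\in U(\mathcal X_\beta)\}$$
are pairwise distinct.

Each such family is an isomorphism invariant of $(M,\mathcal X_\beta,c)$, where $c$ is the index for $A$. A countable structure has only countably many expansions by one constant. Hence there are $2^{\aleph_0}$ isomorphism types among the $(M,\mathcal X_\beta)$. ∎

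**Proof of D(3).** Let $\Phi$ be a finite set of arithmetical formulas. By Proposition 5.2 and compactness, it suffices to find a model of $\mathsf T_n+\{\mathrm{Ax}_\varphi:\varphi\in\Phi\}$ that does not satisfy $\mathsf C_n$.

Call $m\in\omega$ a *name* for the number $\kappa_m$ and for the set $\mathrm{Ack}(\kappa_m)\cap M$. The names of the $a_i$ are given by an arithmetical recursion, so $\{m:\kappa_m\in M\}$ is arithmetical. Hence each fixed second-order formula, interpreted in $(M,\mathcal W)$, defines an arithmetical relation on names.

Run the construction of Proposition 5.2 from $Z_0=\emptyset$, treating only tasks with $\varphi\in\Phi$. Always choose $Y$ as in Lemma 5.1(b), so that $Z_k^{(n-1)}\in\mathcal W$ throughout. For the bookkeeping, use a computable list in which every pair of a formula in $\Phi$ and a tuple of names occurs infinitely often. Skip an entry if it does not name a task at the current stage, and always choose least names.

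The union $\mathcal X=\bigcup_k\mathrm{Rec}(Z_k)$ satisfies $\mathsf T_n$ and $\mathrm{Ax}_\varphi$ for each $\varphi\in\Phi$.

Because $\Phi$ is finite, a single arithmetical rule computes the name of $Z_{k+1}$ from $k$ and the name of $Z_k$. So the sequence of these names is arithmetical. It follows that
$$U_0=\{m:\kappa_m\in U(\mathcal X)\}$$
is an arithmetical subset of $\omega$. The relation $R=\{(m,i)\in\omega^2:\mathrm{bit}(\kappa_m,i)=1\}$ is also arithmetical. For $s\in M$,
$$s\in U(\mathcal X)\iff\exists m\in U_0\ \forall i\in\omega\ \big(\mathrm{bit}(s,i)=1\leftrightarrow R(m,i)\big).$$

Since $\omega$ is definable in $M$, so are $U_0$ and $R$. Thus $U(\mathcal X)$ is first-order definable in $M$. By the proof of D(1), $(M,\mathcal X)\not\models\mathsf C_n$. ∎

## 7. What survives for $\mathrm{WKL}_0$

The incompatible extensions in Lemma 6.1 differ in their rates of growth. At level 2, ruling out such differences restores the isomorphism theorem for one set at a time.

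**Proposition 7.1.** *Let $M$ be countable, $(M,\mathcal X)\models\mathrm{RCA}_0+\mathrm B\Sigma^0_2$ and $(M,\mathcal Y)\models\mathrm{WKL}_0+\mathrm B\Sigma^0_2$. Suppose $\mathrm I\Sigma_2(C)$ fails for some $C\in\mathcal X\cap\mathcal Y$, and every function in $\mathcal X$ is dominated by one in $\mathcal Y$. Then each $X\in\mathcal X$ is mapped to a member of $\mathcal Y$ by some automorphism of $(M,C)$.*

*Proof.* Take a ladder $A\in\mathrm{Rec}(C')$. By (F4), $(A,C,X)$ is 1-good, so $\mathrm{tp}(A,C,X)$ has a code $d$. Let $T$ be the tree defined by (3) with $\bar P=C$. It is $\Delta_2(C)$, so we can write $\tau\in T$ as $\forall u\,\exists v\,\delta(\tau,u,v)$ with $\delta\in\Delta_0(C)$.

The set $X$ is a path through $T$. By collection and the domination hypothesis, there is $g\in\mathcal Y$ such that
$$\forall m\ \forall\ell,u\le m\ \exists v\le g(m)\ \delta(X{\restriction}\ell,u,v).$$
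This condition on $X$ describes the paths through a tree in $\mathcal Y$, and the initial segments of $X$ show that this tree is infinite. By WKL, some $Y\in\mathcal Y$ satisfies the condition, and so is a path through $T$.

Thus $(A,C,Y)$ is 1-good and $\mathrm{tp}(A,C,Y)=\mathrm{tp}(A,C,X)$. By (F1), each of the two triples lies in a countable model of $\mathrm{WKL}_0^*$ on $M$. Apply A(2) with $f=\mathrm{id}$. ∎
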